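\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\R}{\mathcal{R}}

\title{Strategyproof Fair Division with Binary XOS Valuations: Optimal Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the allocation of indivisible goods among strategic agents with binary XOS valuations.
This class strictly contains the matroid rank functions, and the known strategyproof and fair rules for those functions do not carry over to it.
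For any number of agents and arbitrary entitlements, we give a deterministic strategyproof rule that guarantees every agent half of her AnyPrice share, and hence half of her maximin share when entitlements are equal.
The factor $1/2$ is optimal even without incentive constraints.
Our rule withholds some goods from a greedy allocation, and we characterize it as the best strategyproof rule of this kind.
On matroid rank functions, it withholds none.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Work shifts, course seats, and laboratory time are usually distributed without money, on the basis of preferences that the recipients report themselves.
A rule for such indivisible goods should be fair.
It should also be \emph{strategyproof}, meaning that no agent can gain by misreporting, since fairness with respect to false reports is of little use.

A standard way to express fairness is to promise each agent a share that depends only on her own valuation.
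The \emph{maximin share (MMS)} of an agent is the value that she can secure by splitting the goods into one bundle per agent and taking the worst bundle \citep{Budish11}.
The \emph{AnyPrice share (APS)} is at least as large, and is also defined when agents have unequal entitlements \citep{BabaioffEzFe24}.
Such promises are hard to reconcile with strategyproofness.
For two agents with additive valuations over $m$ goods, a deterministic strategyproof rule that allocates all goods cannot guarantee more than a $1/\lfloor m/2\rfloor$ fraction of the MMS \citep{AmanatidisBiChMa17}.

The situation is better when every marginal value is $0$ or $1$.
For binary additive valuations, the maximum Nash welfare rule with suitable tie-breaking is strategyproof, provided that goods may be left unallocated \citep{HalpernPrPsSh20}.
\citet{BabaioffEzFe21} proved the corresponding result for binary submodular valuations, which are the \emph{matroid rank functions}.
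Their \emph{prioritized egalitarian} rule is strategyproof, maximizes welfare, and gives each agent half of her MMS.
\citet{BarmanVe22} and \citet{SuksompongTe23} extended the incentive guarantee to coalitions and to unequal entitlements, respectively.

Many natural constraints are not matroids, however.
A worker who wants as many shifts as possible may be unable to combine shifts at different sites, or shifts that overlap in time.
If an arbitrary downward-closed family describes the bundles that an agent can use in full, and her value for a bundle is the size of its largest usable subset, we obtain exactly the \emph{binary XOS} valuations \citep{BarmanVe21}.
Without incentives, share guarantees for this class are understood.
\citet{ChenLiLuZh26} showed that every agent can receive half of her APS under arbitrary entitlements, which matches an upper bound of \citet{KulkarniKuMe24}.

With incentives, much less is known.
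\citet{BabaioffEzFe21} asked for the largest class of valuations with binary marginals that admits a deterministic strategyproof rule with good efficiency and fairness properties.
They showed that for binary XOS valuations, no strategyproof rule maximizes welfare.
\citet{SuksompongTe23} showed that maximum Nash welfare is manipulable in this class however ties are broken.
\citet{BarmanVe22} gave a characterization of strategyproofness that applies to binary XOS valuations, but their positive result concerns matroid rank functions.
These results leave the fairness part of the question open: can a deterministic strategyproof rule guarantee a constant fraction of the MMS under binary XOS valuations, and if so, what is the best constant?
The following example shows the obstacle.

\begin{example}
\label{ex:intro}
There are two agents and five goods $g_1,\dots,g_5$, with
\begin{align*}
v_1(S) &= \max\bigl\{|S\cap\{g_1,g_2,g_3\}|,\ |S\cap\{g_4,g_5\}|\bigr\},\\
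v_2(S) &= \max\bigl\{|S\cap\{g_1,g_2\}|,\ |S\cap\{g_4\}|\bigr\}.
\end{align*}
Suppose that we raise the agents' values alternately, one unit at a time, reallocating goods whenever this helps and skipping any increase that is impossible.
We end with the values $(2,2)$, where agent~$1$ receives $\{g_4,g_5\}$ and agent~$2$ receives $\{g_1,g_2\}$.
Now let agent~$1$ conceal her interest in $g_4$ and $g_5$.
The step from $(2,1)$ to $(2,2)$ becomes impossible, and we end with $(3,1)$, where agent~$1$ receives $\{g_1,g_2,g_3\}$.
The same misreport succeeds against maximum Nash welfare and against leximin.
\end{example}

Thus, an agent can pretend to be inflexible in order to stop a competitor, and then collect the goods that the competitor would have taken.

\subsection{Our Contributions}

In Section~\ref{sec:main}, we answer the question above: the best constant is exactly $1/2$.
We introduce the \emph{trimmed greedy rule}, which is deterministic and strategyproof for all binary XOS valuations.
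For any number of agents and arbitrary entitlements, it gives each agent at least half of her APS, and at least her proportional share rounded down.
Since no rule can guarantee more than half of the MMS, strategyproofness costs nothing in terms of the worst-case share ratio.
For equal entitlements, the rule also maximizes the smallest value, and random tie-breaking makes it proportional in expectation.
To our knowledge, no deterministic strategyproof rule with an MMS guarantee independent of the number of goods was previously known for this class.

The rule first computes a greedy allocation as in Example~\ref{ex:intro}; for matroid rank functions and equal entitlements, this is the Yankee Swap procedure of \citet{ViswanathanZi23}.
It then lets each agent keep only as many goods as she had accumulated before her presence first changed the progress of another agent.
Comparing an outcome with the outcome in an agent's absence goes back to \citet{Clarke71}, and withholding goods in place of a payment is the idea behind the partial allocation mechanism of \citet{ColeGkGo13} for divisible goods.
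That mechanism scales a bundle down uniformly, which reduces its value by the same factor under every valuation.
With indivisible goods, the withheld goods could be precisely those that a misreporting agent does not want.
Our rule is strategyproof no matter which goods of the greedy bundle the agent keeps.

In Section~\ref{sec:characterization}, we show that the amount withheld cannot be reduced.
Among all strategyproof rules that never give an agent more than her greedy value, ours is the best for every agent at every profile.
We also show that nothing is withheld when all valuations are matroid rank functions.
In terms of values, our rule therefore extends the prioritized egalitarian rule to all binary XOS valuations.
Outside the matroid case, it need not be Pareto-optimal, and computing it is NP-hard.

\section{Preliminaries}
\label{sec:prelims}

There is a set $N=\{1,\dots,n\}$ of $n\ge 2$ \emph{agents} and a set $G$ of $m\ge 1$ \emph{goods}.
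Each agent~$i$ has a publicly known \emph{entitlement} $b_i>0$, where $\sum_{i\in N}b_i=1$, and a private \emph{valuation} $v_i$ defined on the subsets of $G$, which we call \emph{bundles}.

A valuation $v$ is \emph{binary} if $v(\emptyset)=0$ and $v(S\cup\{g\})-v(S)\in\{0,1\}$ for all $S\subseteq G$ and $g\in G$.
It is \emph{XOS} if it is the pointwise maximum of finitely many nonnegative additive functions.
All valuations in this paper, whether true or reported, are binary and XOS.
Because marginal values lie between $0$ and $1$, we have
\begin{equation}
\label{eq:marginals}
v(S)\le v(G\setminus X)+|S\cap X| \qquad\text{for all } S,X\subseteq G.
\end{equation}

A bundle $S$ is \emph{clean} for $v$ if $v(S)=|S|$.
The following facts are known \citep{BarmanVe21}; we include the short proof.

\begin{lemma}
\label{lem:clean}
Let $v$ be a binary XOS valuation.
Every subset of a clean bundle is clean, and every bundle $S$ contains a clean bundle of size $v(S)$.
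Conversely, for every nonempty family $\mathcal{C}$ of bundles, the function $S\mapsto\max_{C\in\mathcal{C}}|S\cap C|$ is a binary XOS valuation.
\end{lemma}

\begin{proof}
If $S$ is clean and $T\subseteq S$, then $|T|\ge v(T)\ge v(S)-|S\setminus T|=|T|$, so $T$ is clean.

Next, let $S$ be any bundle, and let $T\subseteq S$ be inclusion-minimal with $v(T)=v(S)$.
Choose an additive function $a\le v$ with $a(T)=v(T)$.
For each $g\in T$, minimality gives $a(T\setminus\{g\})\le v(T\setminus\{g\})=a(T)-1$, and so $a(\{g\})\ge 1$.
Hence $v(T)\ge|T|$, which means that $T$ is clean.
The converse is immediate from the definitions.
\end{proof}

A \emph{profile} is a list $\bv=(v_1,\dots,v_n)$ of valuations, and $(v_i',\bv_{-i})$ denotes the profile obtained by replacing $v_i$ with $v_i'$.
An \emph{allocation} $(A_1,\dots,A_n)$ consists of pairwise disjoint bundles.
As in the work on matroid rank functions cited above, goods may remain unallocated.
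An allocation is \emph{Pareto-optimal} if every allocation that gives some agent a higher value gives another agent a lower value.
A \emph{rule} $\R$ assigns an allocation $(\R_1(\bv),\dots,\R_n(\bv))$ to each profile~$\bv$.

\begin{definition}[Strategyproofness]
A rule $\R$ is \emph{strategyproof} if
$v_i(\R_i(\bv))\ge v_i(\R_i(v_i',\bv_{-i}))$
for every profile $\bv$, agent $i$, and valuation $v_i'$.
\end{definition}

We use two notions of a fair share.
The first is meant for equal entitlements.

\begin{definition}[Maximin share]
The \emph{maximin share} of agent~$i$ is
\[
\MMS_i=\max_{(S_1,\dots,S_n)}\ \min_{1\le k\le n} v_i(S_k),
\]
where the maximum ranges over all partitions of $G$ into $n$ possibly empty bundles.
\end{definition}

\begin{definition}[AnyPrice share]
The \emph{AnyPrice share} of agent~$i$ is
\[
\APS_i=\min_{p}\ \max\bigl\{v_i(S): S\subseteq G,\ p(S)\le b_i\bigr\},
\]
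where the minimum ranges over all nonnegative additive price functions $p$ with $p(G)=1$.
\end{definition}

If $b_i=1/n$, then $\APS_i\ge\MMS_i$, because under any prices, some bundle of any partition into $n$ bundles costs at most $1/n$.

It will be convenient to work with vectors of values.
We compare vectors coordinatewise and write $e_i$ for the $i$th unit vector.

\begin{definition}[Feasibility]
A vector $x\in\mathbb{Z}_{\ge 0}^N$ is \emph{feasible} at a profile $\bv$ if there is an allocation $(A_1,\dots,A_n)$ such that, for each $j\in N$, the bundle $A_j$ is clean for $v_j$ and has size $x_j$.
Such an allocation \emph{realizes} $x$.
\end{definition}

By Lemma~\ref{lem:clean}, the vector of values of any allocation is feasible.
We will also use the following two properties throughout.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} If $x$ is feasible, then so is every $x'\in\mathbb{Z}_{\ge0}^N$ with $x'\le x$.
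\item\label{F2} If $x_i=0$, then the feasibility of $x$ does not depend on $v_i$.
\end{enumerate}

\section{Main Result}
\label{sec:main}

In this section, we define the trimmed greedy rule and prove that it is strategyproof and attains the optimal share ratio.

A \emph{turn} is a pair $(i,t)$ with $i\in N$ and $t\in\{1,\dots,m+1\}$; we call it the $t$th turn of agent~$i$.
We order the turns by increasing $t/b_i$, and break ties by a fixed priority order over the agents.
This is the picking sequence associated with Jefferson's apportionment method \citep{ChakrabortyScSu21}.
For equal entitlements, it is the round-robin order.

For $K\subseteq N$, the \emph{greedy run on $K$} starts with $x=0$ and goes through the turns of the agents in $K$ in order.
At a turn of agent~$j$, if $x+e_j$ is feasible, the turn is \emph{accepted} and $x$ is replaced by $x+e_j$.
Otherwise the turn is \emph{rejected} and $x$ stays the same.
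The current vector is always feasible and never decreases.
By \ref{F1}, once a turn of an agent is rejected, so are all of her later turns.
For any turn $(i,t)$, including one with $i\notin K$, let $x^K(i,t)$ denote the vector after the run has processed all of its turns that precede $(i,t)$.

We refer to the run on $N$ as the \emph{full run}, and to its final vector $y=y(\bv)$ as the \emph{greedy vector}.
Each agent has $m+1$ turns, at least one of which is rejected.
Hence no vector $y+e_j$ is feasible, and every allocation realizing $y$ is Pareto-optimal.

The $t$th \emph{target} of agent~$i$ is the vector
\[
q^{i,t}=x^{N\setminus\{i\}}(i,t)+t\,e_i.
\]
It gives agent~$i$ the value $t$, and gives every other agent the value that this agent would have reached by turn $(i,t)$ if $i$ were absent.
By \ref{F2}, the targets of agent~$i$ do not depend on $v_i$.
Moreover,
\begin{equation}
\label{eq:targets}
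q^{i,1}\le q^{i,2}\le\dots\le q^{i,m+1},
\end{equation}
and the last target is infeasible.
By \ref{F1}, there is thus a number $u_i=u_i(\bv)\in\{0,\dots,m\}$ such that $q^{i,t}$ is feasible at $\bv$ if and only if $t\le u_i$.

\begin{definition}[Trimmed greedy rule]
\label{def:rule}
Given a profile $\bv$, the \emph{trimmed greedy rule} chooses an allocation $(Y_1,\dots,Y_n)$ that realizes the greedy vector $y$.
It gives each agent~$i$ a subset $A_i\subseteq Y_i$ of size $u_i$, and leaves all other goods unallocated.
Both choices are made in an arbitrary deterministic way.
\end{definition}

In Example~\ref{ex:intro}, with equal entitlements and priority to agent~$1$, the first three targets of agent~$1$ are $(1,0)$, $(2,1)$, and $(3,2)$.
Exactly the first two are feasible, whether or not she conceals her interest in $g_4$ and $g_5$.
Her misreport therefore raises $y_1$ from $2$ to $3$, but she still keeps only two goods.
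Note that the withheld good is not offered to anybody else.

The first lemma shows that $u_i\le y_i$, so the rule is well defined.
It also gives a lower bound on the greedy values of the \emph{other} agents, which is what we need for strategyproofness.

\begin{lemma}
\label{lem:dominates}
If a target $q^{i,t}$ is feasible, then $y\ge q^{i,t}$.
\end{lemma}

\begin{proof}
We claim that up to and including turn $(i,t)$, the full run accepts every turn of agent~$i$, and decides every other turn in the same way as the run on $N\setminus\{i\}$.
We use induction over the turns.
Consider one such turn, and suppose that the claim holds for all earlier ones.
Let $x$ and $z$ be the vectors of the full run and of the run on $N\setminus\{i\}$ just before this turn.
Then $x=z+c\,e_i$, where $c\le t-1$ is the number of earlier turns of agent~$i$.
There are three possibilities.
\begin{itemize}
\item The turn belongs to $i$. Since $z\le x^{N\setminus\{i\}}(i,t)$, we have $x+e_i\le q^{i,t}$. By \ref{F1}, the full run accepts.
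\item The turn belongs to $j\ne i$, and the run on $N\setminus\{i\}$ accepts it. Then $z+e_j\le x^{N\setminus\{i\}}(i,t)$, so $x+e_j\le q^{i,t}$. By \ref{F1}, the full run accepts.
\item The turn belongs to $j\ne i$, and the run on $N\setminus\{i\}$ rejects it. Then $z+e_j$ is infeasible. Since $x+e_j\ge z+e_j$, the full run rejects.
\end{itemize}
This proves the claim.
Hence the vector of the full run immediately after turn $(i,t)$ is $q^{i,t}$, and it does not decrease afterwards.
\end{proof}

The second lemma says that an agent who receives little can be blocked by a small set of goods.

\begin{lemma}
\label{lem:blocking}
For each agent~$i$, there is a set $X\subseteq G$ such that $v_i(G\setminus X)\le u_i$ and $|X|$ is at most the number of turns of other agents that precede $(i,u_i+1)$.
In particular,
\begin{equation}
\label{eq:sizeX}
b_i\,|X|\le(1-b_i)(u_i+1).
\end{equation}
\end{lemma}

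\begin{proof}
Let $t=u_i+1$.
Take an allocation realizing $x^{N\setminus\{i\}}(i,t)$, and let $X$ be the union of its bundles.
If $v_i(G\setminus X)\ge t$, then by Lemma~\ref{lem:clean}, the set $G\setminus X$ contains a bundle of size $t$ that is clean for $v_i$.
Giving this bundle to agent~$i$ realizes $q^{i,t}$, contrary to the definition of $u_i$.
Hence $v_i(G\setminus X)\le u_i$.

The size of $X$ is the number of turns that the run on $N\setminus\{i\}$ accepts before $(i,t)$, which gives the first bound.
A turn $(j,s)$ can precede $(i,t)$ only if $s\le t\,b_j/b_i$.
Therefore $|X|\le\sum_{j\ne i}t\,b_j/b_i=t(1-b_i)/b_i$, which is \eqref{eq:sizeX}.
\end{proof}

We can now prove our main theorem.

\begin{theorem}
\label{thm:main}
For any number of agents with binary XOS valuations and any entitlements, the trimmed greedy rule is strategyproof.
Its output $(A_1,\dots,A_n)$ satisfies
\[
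v_i(A_i)\ge\tfrac12\,\APS_i \qquad\text{and}\qquad v_i(A_i)\ge\lfloor b_i\,v_i(G)\rfloor
\]
for every agent~$i$.
In particular, if entitlements are equal, then $v_i(A_i)\ge\frac12\,\MMS_i$.
\end{theorem}

\begin{proof}
Fix a profile $\bv$ and an agent~$i$.
Since $A_i$ is a subset of the clean bundle $Y_i$, we have $v_i(A_i)=u_i$.

\paragraph{Strategyproofness.}
Let $\bv'=(v_i',\bv_{-i})$, and let $y'$, $(Y_1',\dots,Y_n')$, $u_i'$, and $A_i'$ be the corresponding objects at $\bv'$.
Recall that agent~$i$ has the same targets at $\bv$ and at $\bv'$.
Let $w=v_i(A_i')$ be her true value for the bundle that she obtains by reporting $v_i'$.
We must show that $w\le u_i$, and we may assume that $w\ge1$.

We have $w\le|A_i'|=u_i'$, so the target $q^{i,w}$ is feasible at $\bv'$.
Applying Lemma~\ref{lem:dominates} at $\bv'$ gives
\begin{equation}
\label{eq:others}
|Y_j'|=y_j'\ge q^{i,w}_j\qquad\text{for all } j\ne i.
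\end{equation}
By Lemma~\ref{lem:clean}, there is a bundle $T\subseteq A_i'\subseteq Y_i'$ of size $w$ that is clean for the true valuation $v_i$.
Consider the allocation that gives $T$ to agent~$i$ and $Y_j'$ to each agent $j\ne i$.
Its bundles are disjoint, and each is clean for its owner at $\bv$, because the other agents have the same valuations at $\bv$ and $\bv'$.
By \eqref{eq:others} and $|T|=w=q_i^{i,w}$, it realizes a vector that is at least $q^{i,w}$.
By \ref{F1}, the target $q^{i,w}$ is feasible at $\bv$, and so $w\le u_i$.

\paragraph{Share guarantees.}
Let $X$ be the set from Lemma~\ref{lem:blocking}.
We first show that
\begin{equation}
\label{eq:aps}
\APS_i\le v_i(G\setminus X)+\lfloor b_i\,|X|\rfloor;
\end{equation}
this inequality also appears in the work of \citet[Lemma~1]{ChenLiLuZh26}.
It is clear if $X=\emptyset$.
Otherwise, assign price $1/|X|$ to each good in $X$ and price $0$ to every other good.
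A bundle $S$ of price at most $b_i$ then satisfies $|S\cap X|\le\lfloor b_i|X|\rfloor$, and \eqref{eq:aps} follows from \eqref{eq:marginals}.

Since $b_i>0$, inequality \eqref{eq:sizeX} gives $b_i|X|<u_i+1$, and hence $\lfloor b_i|X|\rfloor\le u_i$.
Together with $v_i(G\setminus X)\le u_i$ and \eqref{eq:aps}, this yields $\APS_i\le 2u_i$.

Finally, \eqref{eq:marginals} gives $v_i(G)\le u_i+|X|$.
Using \eqref{eq:sizeX} once more, we obtain
\[
b_i\,v_i(G)\le b_i u_i+(1-b_i)(u_i+1)=u_i+1-b_i<u_i+1,
\]
and so $\lfloor b_i\,v_i(G)\rfloor\le u_i$.
\end{proof}

The factor $1/2$ cannot be improved, even by a rule that ignores incentives.
This upper bound is known \citep{KulkarniKuMe24}.
For completeness, Appendix~\ref{app:tight} gives a proof for every number of agents.

\begin{proposition}
\label{prop:tight}
For every $n\ge2$, there is a profile of binary XOS valuations in which every agent has maximin share $2$, and every allocation gives some agent value at most $1$.
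\end{proposition}

When entitlements are equal, the rule has two further fairness properties.
The second concerns a lottery over rules.
Each rule in this lottery satisfies Theorem~\ref{thm:main}, so an agent cannot gain by misreporting even if she knows the outcome of the lottery.

\begin{proposition}
\label{prop:equal}
Suppose that $b_i=1/n$ for all $i\in N$.
\begin{enumerate}[(i)]
\item The trimmed greedy rule maximizes $\min_{i\in N}v_i(A_i)$ over all allocations.
\item If the priority order is a uniformly random cyclic shift of $(1,\dots,n)$, then each agent~$i$ has expected value at least $v_i(G)/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), suppose that some allocation gives every agent value at least $t\ge1$.
Then $(t,\dots,t)$ is feasible.
Every agent has at most $t$ turns before $(i,t)$, so $q^{i,t}\le(t,\dots,t)$.
By \ref{F1}, we have $u_i\ge t$ for all $i$.

For (ii), suppose that agent~$i$ has position $k$ in the priority order.
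Exactly $(n-1)u_i+k-1$ turns of other agents precede $(i,u_i+1)$.
Lemma~\ref{lem:blocking} and \eqref{eq:marginals} give $v_i(G)\le n u_i+k-1$, that is,
\[
u_i\ge\left\lceil\frac{v_i(G)-k+1}{n}\right\rceil=\left\lfloor\frac{v_i(G)+n-k}{n}\right\rfloor.
\]
The position $k$ is uniform on $\{1,\dots,n\}$, and the right-hand side summed over these $n$ values of $k$ equals $v_i(G)$.
\end{proof}

We close this section with a remark on computation.
If we skip an agent's turns after her first rejection, the rule needs $O(n(m+n))$ feasibility tests and one allocation realizing $y$.
Suppose that each valuation is given by an explicit family $\mathcal{C}$ as in Lemma~\ref{lem:clean}.
For fixed $n$, the rule then runs in polynomial time, since we can test and realize a vector by trying every choice of one set per agent and solving a bipartite matching problem.
For general $n$, computing the rule is NP-hard.
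Indeed, by Proposition~\ref{prop:equal}(i), its output reveals whether $(2,\dots,2)$ is feasible, and this question includes three-dimensional matching as a special case.

\section{Characterization of the Rule}
\label{sec:characterization}

The trimmed greedy rule may withhold goods that an agent wants.
We now show that no strategyproof rule can be obtained from the greedy allocation by withholding fewer.

\begin{definition}[Greedy-boundedness]
A rule $\R$ is \emph{greedy-bounded} if $v_i(\R_i(\bv))\le y_i(\bv)$ for every profile $\bv$ and agent~$i$.
\end{definition}

Every rule that starts from an allocation realizing $y$ and removes goods from it is greedy-bounded.
In particular, this holds for the trimmed greedy rule.

\begin{theorem}
\label{thm:characterization}
Let $\R$ be a strategyproof and greedy-bounded rule.
Then $v_i(\R_i(\bv))\le u_i(\bv)$ for every profile $\bv$ and agent~$i$.
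Thus, among all such rules, the trimmed greedy rule gives every agent the highest value at every profile.
\end{theorem}

\begin{proof}
Fix $\bv$ and $i$, and write $u=u_i(\bv)$.
Define
\[
v_i'(S)=\max\bigl\{v_i(S),\ \min\{|S|,u\}\bigr\}
\]
and $\bv'=(v_i',\bv_{-i})$.
By Lemma~\ref{lem:clean}, $v_i'$ is binary XOS: it is generated by the family consisting of the clean bundles of $v_i$ and all bundles of size at most $u$.
It suffices to prove that
\begin{equation}
\label{eq:envelope}
y_i(\bv')\le u.
\end{equation}
Indeed, we then have
\[
v_i(\R_i(\bv))\le v_i'(\R_i(\bv))\le v_i'(\R_i(\bv'))\le y_i(\bv')\le u,
\]
where the first three inequalities follow from $v_i\le v_i'$, strategyproofness, and greedy-boundedness, respectively.

To prove \eqref{eq:envelope}, we compare the full run at $\bv'$ with the run on $N\setminus\{i\}$, which is the same at $\bv$ and $\bv'$.
Call a turn \emph{regular} if it belongs to agent~$i$ and the full run accepts it, or if it belongs to another agent and the two runs decide it in the same way.

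\paragraph{Case 1: All turns before $(i,u+1)$ are regular.}
At turn $(i,u+1)$, the full run tests the vector $q^{i,u+1}$, which is infeasible at $\bv$.
Every bundle of size $u+1$ that is clean for $v_i'$ is also clean for $v_i$, so this vector is infeasible at $\bv'$ as well.
The turn is therefore rejected, and $y_i(\bv')=u$.

\paragraph{Case 2: Some turn before $(i,u+1)$ is not regular.}
Consider the first such turn.
Let $x$ and $z$ be the vectors of the full run and of the run on $N\setminus\{i\}$ just before it, so that $x=z+c\,e_i$ for some $c\le u$.
If the turn belongs to agent~$i$, then it is rejected, and $y_i(\bv')=c\le u$.

Otherwise it belongs to an agent $j\ne i$.
By \ref{F1}, the runs can disagree only if $z+e_j$ is feasible and $z+e_j+c\,e_i$ is infeasible at $\bv'$.
Every bundle of size $c$ is clean for $v_i'$, so an allocation realizing $z+e_j$ must leave fewer than $c$ goods unallocated.
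This means that $\sum_{k\in N}z_k+1+c>m$, and hence $\sum_{k\in N}x_k\ge m$.
The full run can therefore accept no further turn, and again $y_i(\bv')=c\le u$.
\end{proof}

Next, we consider profiles in which each $v_j$ is the rank function of a matroid on $G$, so that the clean bundles are the independent sets.
We use the matroid union theorem \citep[Chapter~42]{Schrijver03}: given matroids on $G$ with rank functions $\rho_1,\dots,\rho_n$, the largest size of a union of $n$ sets, the $j$th of which is independent in the $j$th matroid, equals
\[
\min_{X\subseteq G}\Bigl(|G\setminus X|+\sum_{j\in N}\rho_j(X)\Bigr).
\]

\begin{theorem}
\label{thm:matroid}
If every valuation in $\bv$ is a matroid rank function, then $u_i(\bv)=y_i(\bv)$ for all $i\in N$.
In particular, the trimmed greedy rule returns a Pareto-optimal allocation at $\bv$.
\end{theorem}

\begin{proof}
Given $x\in\mathbb{Z}_{\ge0}^N$, apply the matroid union theorem to the truncated matroids with rank functions $\rho_j=\min\{v_j,x_j\}$.
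The vector $x$ is feasible exactly when the largest union has size $\sum_{j\in N}x_j$.
Hence $x$ is feasible if and only if
\begin{equation}
\label{eq:union}
\sum_{j\in K}x_j\le|G\setminus X|+\sum_{j\in K}v_j(X)\qquad\text{for all } K\subseteq N \text{ and } X\subseteq G.
\end{equation}

Fix an agent~$i$ and let $t=y_i$.
By Lemma~\ref{lem:dominates}, we have $u_i\le t$, so we may assume that $t\ge1$.
The full run accepts the first $t$ turns of agent~$i$.
We claim that it decides every turn of another agent before $(i,t)$ in the same way as the run on $N\setminus\{i\}$.

Suppose not, and let the first disagreement occur at a turn of agent~$k$.
Let $x$ and $z$ be the vectors of the full run and of the run on $N\setminus\{i\}$ just before this turn; they agree outside coordinate~$i$, and $z\le x$.
By \ref{F1}, the vector $z+e_k$ is feasible and $x+e_k$ is not.
So $x+e_k$ violates \eqref{eq:union} for some $K$ and $X$.
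Since $x$ is feasible and both sides of \eqref{eq:union} are integers, $x$ satisfies this constraint with equality.
Moreover, $i\in K$, as otherwise $z+e_k$ would violate the same constraint.
It follows that $x+e_i$ is infeasible.
By \ref{F1}, the full run rejects all later turns of agent~$i$, including $(i,t)$, a contradiction.

By the claim, the vector of the full run immediately after turn $(i,t)$ is $q^{i,t}$.
This target is therefore feasible, and $u_i\ge t$.
\end{proof}

For matroid rank functions and equal entitlements, the full run is Yankee Swap, which yields the values of the prioritized egalitarian rule \citep{ViswanathanZi23}.
Theorems~\ref{thm:main} and~\ref{thm:matroid} thus show that these values can be kept on all matroid profiles while agents are allowed to report arbitrary binary XOS valuations, without losing either strategyproofness or the guarantee of half the MMS.

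\section{Conclusion and Future Work}

We have determined the best share guarantee of deterministic strategyproof rules under binary XOS valuations.
It is $1/2$ for both the maximin share and the AnyPrice share, the same as without incentives.
The rule that attains it is the best strategyproof rule bounded by the greedy vector, and it is Pareto-optimal on matroid rank functions.

Several questions remain.
Our rule relies on exact feasibility tests, and we do not know whether a strategyproof rule can guarantee a constant fraction of the MMS in polynomial time when the number of agents is part of the input.
We also do not know whether such a guarantee can be combined with envy-freeness up to one good, or with a constant approximation of the maximum Nash welfare.
Finally, our incentive argument uses the fact that every bundle contains a clean bundle of the same value.
This fails for binary subadditive valuations, so that class requires a different approach.

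\appendix

\section{Proof of Proposition~\ref{prop:tight}}
\label{app:tight}

Let the goods be the vertices of a cycle of length $2n$, and color the edges of the cycle red and blue alternately.
Agent~$1$ has the valuation $v_1(S)=\max_C|S\cap C|$, where $C$ ranges over the red edges.
Every other agent has the analogous valuation for the blue edges.
These valuations are binary XOS by Lemma~\ref{lem:clean}.
The edges of each color partition the goods into $n$ bundles, and no bundle has value above $2$, so every agent has maximin share $2$.

Suppose that some allocation gives every agent value $2$.
Then each bundle contains an edge of its owner's color.
These $n$ edges are disjoint, so they form a perfect matching of the cycle that uses both colors.
However, the only perfect matchings of the cycle are its two color classes.
Hence every allocation gives some agent value at most $1$. \qed

\end{document}
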